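\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\cG}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\otalg}{\ot_{\mathrm{alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\overline{x}}
\newcommand{\veps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cst}{C$^*$}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Irred}{\operatorname{Irred}}
\newcommand{\Tr}{\operatorname{Tr}}
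\newcommand{\dimq}{\operatorname{dim}_q}
\newcommand{\multq}{\operatorname{mult}_q}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the correspondence between actions of
monoidally equivalent compact quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent In \cite{DV}, De Rijdt and Vander Vennet showed that the actions of
two monoidally equivalent compact quantum groups are in bijection, with
matching spectral subspaces. We give a short proof, which treats
$^*$-algebras, \cst-algebras and von Neumann algebras simultaneously. We
compute the spectral subspaces of the transported action, and we obtain
bijectivity by using this computation twice.
\end{abstract}

\section*{Introduction}

Since the work of Podle\'s \cite{Po} and Boca \cite{Bo}, actions of compact
quantum groups have been studied through their spectral subspaces. Bichon,
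De Rijdt and Vaes \cite{BDRV} associated to a monoidal equivalence between
$\cG_1$ and $\cG_2$ a link algebra $B$, spanned by the entries of unitary
matrices $X^x$. Pinzari and Roberts \cite{PR} described ergodic actions in
terms of the representation category, so that $\cG_1$ and $\cG_2$ have the
same ergodic actions. De Rijdt and Vander Vennet \cite{DV} then dealt with
arbitrary actions. Their main theorem says that the cotensor product
$D\mapsto D\boxtimes B$ is a bijection from the actions of $\cG_1$ to those of
$\cG_2$. It preserves fixed point algebras, spectral subspaces with their two
inner products and their monoidal structure, and quantum multiplicities
\cite[Theorem 7.3, Proposition 7.7, Remark 7.8]{DV}. They applied this to
Poisson and Martin boundaries; we do not revisit these applications.

We know of three approaches to the correspondence. In \cite{DV}, one takes the
link algebra $\tB$ of the inverse equivalence, identifies $B\boxtimes\tB$ with
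the quantum group by a computation in bases of matrix coefficients, and
rebrackets a triple cotensor product. The inner products are compared by means
of orthogonality relations. This way of inverting the construction is also
that of Hopf--Galois theory \cite{Ul,Sch,Bi}, and is followed in
\cite[Section 8]{Vo}. Secondly, Neshveyev \cite{Ne} characterizes the spectral
functors of arbitrary actions, which requires rebuilding the product, the
involution and the norm from a functor. Thirdly, Baaj and Crespo \cite{BC}
prove a version for regular locally compact quantum groups, using measured
quantum groupoids.

The proof in this article rests on one observation (Lemma \ref{lem.key}): the
spectral elements of $D\boxtimes B$ are the row vectors $vX^x$, where $v$ is a
spectral element of $D$. Writing $Y^x$ for the unitaries of $\tB$, it follows
that the spectral elements of $(D\boxtimes B)\boxtimes\tB$ are the rows
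$vX^xY^x$. But $v\mapsto vX^xY^x$ is the restriction of an explicit injective
$^*$-homomorphism, which is therefore an isomorphism. The second inner product
and the quantum multiplicities are both expressed by the conjugation of
spectral subspaces, and one line shows that $v\mapsto vX^x$ commutes with this
conjugation. So we need neither the computation of $B\boxtimes\tB$, nor
associativity of cotensor products, orthogonality relations, Galois maps or a
reconstruction theorem. The operator algebraic statements come out of the same
argument as the algebraic one. As in \cite{DV}, we start from the existence of
the link algebra, which is needed to state the theorem, and from the basic
theory of actions. No result of \cite{DV} is used.

The maps $T_x$, $\pi$ and $\Lambda$ below are those of \cite{DV}. So is the
device in Lemma \ref{lem.key} of removing the factor $X^x$ and invoking
ergodicity, which appears in the proof of \cite[Theorem 7.3]{DV}. Formula
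\eqref{eq.conjX} is the formula for the involution in \cite{BDRV}, and the
relation between conjugation and inner products is familiar from
\cite{BDRV,PR,Ne}. Our contribution is to show that these few ingredients
already give the whole theorem. Sections 1--3 recall the setting, and the proof
is in Section 4.

\section{Notations}

All algebras and $^*$-homomorphisms are unital. We fix orthonormal bases in all
representation spaces and work with matrices over algebras. Linear maps are
applied to matrices entry by entry. The factors of a tensor product are viewed
as commuting subalgebras, and leg numbers are omitted: if $a$ is a matrix over
$A$ and $b$ is a matrix over $B$, then $ab$ is the matrix $a_{12}b_{13}$ over
$A\ot B$.

We write $a^*$ for the adjoint, $a^t$ for the transpose,
$\overline{a}=(a_{ij}^*)$ for the entrywise adjoint, and
$a\odot b=(a_{ij}b_{kl})$ for the Kronecker product $a_{13}b_{23}$. If the
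entries of $b$ commute with those of $a$ and $c$, then
\begin{equation}\label{eq.rules}
\overline{ab}=\overline{a}\,\overline{b}
\qquad\text{and}\qquad
(ab)\odot(cd)=(a\odot c)(b\odot d)\;.
\end{equation}

\section{Preliminaries}

\subsection*{Compact quantum groups}

Let $\cG$ be a compact quantum group \cite{Wo}, with Hopf $^*$-algebra
$(\cC(\cG),\Delta)$ and Haar state $h$. Choose unitary representatives $U^x$ on
$H_x$ for $x\in\Irred(\cG)$, and denote the trivial representation by $\veps$.
The entries of the $U^x$ form a basis of $\cC(\cG)$, and $h(U^x)=0$ for
$x\neq\veps$. We put
\[
\Mor(x\ot y,z)=\{S:H_z\to H_x\ot H_y \mid (U^x\odot U^y)S=SU^z\}\;.
\]
As $z$ varies, the ranges of these intertwiners span $H_x\ot H_y$.

Given $x$, choose $t=(t_{kl})\in\Mor(\ox\ot x,\veps)$ with $t^*t=\dimq(x)$.
This vector is unique up to a phase. Let $F$ be the scalar matrix with
$(F^*)_{kl}=t_{kl}$. It is invertible, and $\Tr(FF^*)=\dimq(x)$. If $t'$ and
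$F'$ are related in the same way and $W,W'$ are unitary matrices over a
$^*$-algebra, then
\begin{equation}\label{eq.conj}
(W'\odot W)\,t=t' \qquad\text{implies}\qquad \overline{W}F=F'W'\;.
\end{equation}
Indeed, the hypothesis reads $W'F^*W^t=(F')^*$; multiply by $(W')^*$ on the left
and take adjoints. In particular, $\overline{U^x}F=FU^{\ox}$.

\subsection*{Actions and spectral subspaces}

\begin{definition}
An \emph{action} of $\cG$ on $D$ is an injective $^*$-homomorphism
$\alpha:D\to D\ot C(\cG)$ with $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$,
understood on one of the following three \emph{levels}.
\begin{itemize}
\item[(A)] $D$ is a $^*$-algebra, $\ot$ is the algebraic tensor product, and
$C(\cG)=\cC(\cG)$.
\item[(C)] $D$ is a \cst-algebra, $\ot$ is the minimal tensor product,
$C(\cG)=C_r(\cG)$, and $\alpha(D)(1\ot C(\cG))$ is total in $D\ot C(\cG)$.
\item[(W)] $D$ is a von Neumann algebra, $\ot$ is the von Neumann algebraic
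tensor product, $C(\cG)=L^\infty(\cG)$, and $\alpha$ is normal.
\end{itemize}
\end{definition}

Topological terms refer to the discrete, the norm and the $\sigma$-weak
topology, respectively. On each level, a continuous $^*$-homomorphism $\theta$
has closed range, and $\id\ot\theta$ is injective if $\theta$ is. On level (A),
injectivity of $\alpha$ is equivalent to the counit identity. Level (C) consists
of the reduced actions; for other \cst-algebraic actions, see Remark
\ref{rem.cstar}.

\begin{definition}
The \emph{spectral subspace} $K_x(D)$ is the space of row vectors $v$ over $D$
such that $\alpha(v)=vU^x$. The \emph{spectral algebra} $\cD$ is the linear span
of the entries of all these rows, for $x\in\Irred(\cG)$.
\end{definition}

We use the standard fact that \emph{$\cD$ is a dense $^*$-subalgebra of $D$, on
which $\alpha$ is an action of level} (A). On level (A), this is the
decomposition of a comodule into irreducibles. For (C), see \cite{Po,DC}. For
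(W), it is a consequence of \cite[Theorem 2.6]{Va}.

The space $K_\veps(D)$ is the fixed point algebra $D^\alpha$, and
$E=(\id\ot h)\alpha$ is the expectation onto it. Every $K_x(D)$ is a
$D^\alpha$-bimodule with two $D^\alpha$-valued inner products,
\[
\la v,w\ra_l=vw^* \qquad\text{and}\qquad \la v,w\ra_r\,1=E(v^*w)\;.
\]
The second formula makes sense by Schur's lemma, since the matrix $E(v^*w)$
commutes with $U^x$. If $v\in K_x(D)$, $w\in K_y(D)$ and $S\in\Mor(x\ot y,z)$,
then $(v\odot w)S\in K_z(D)$. Because $\overline{U^x}F=FU^{\ox}$, we also have
the \emph{conjugation}
\[
R_x:K_x(D)\to K_{\ox}(D):R_x(v)=(t^*\ot 1)(1\ot v^*)=\overline{v}F\;.
\]
The element $\la R_xv,R_xw\ra_l=\sum_{i,j}(FF^*)_{ij}\,v_i^*w_j$ belongs to
$D^\alpha$. Applying $E$ to it gives
\begin{equation}\label{eq.right}
\la R_xv,R_xw\ra_l=\dimq(x)\,\la v,w\ra_r\;.
\end{equation}

The action is \emph{ergodic} if $D^\alpha=\C1$. For an ergodic action on an
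operator algebra, or on its spectral algebra, $K_x(D)$ is a finite dimensional
Hilbert space with scalar product $wv^*$. Following \cite{BDRV}, one then puts
$L_x=R_x^*R_x$ and defines the \emph{quantum multiplicity}
$\multq(x)=\sqrt{\Tr(L_x)\Tr(L_{\ox})}$.

\section{Monoidal equivalence}

A \emph{monoidal equivalence} $\varphi:\cG_2\to\cG_1$ is a bijection
$\Irred(\cG_2)\to\Irred(\cG_1)$ fixing $\veps$, together with linear bijections
between the intertwiner spaces of corresponding tensor products that preserve
identities, compositions, adjoints and tensor products. It preserves
contragredients and quantum dimensions \cite[Section 3]{BDRV}.

\begin{notation}
We fix $\varphi$ and use it to identify $\Irred(\cG_2)$ with $\Irred(\cG_1)$.
A subscript $i=1,2$ indicates the quantum group. Thus $U_i^x$ is a
representation of $\cG_i$, and $S_1=\varphi(S_2)$ for an intertwiner $S_2$ of
$\cG_2$. In particular, we choose $t_1=\varphi(t_2)$, with associated matrices
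$F_1$ and $F_2$.
\end{notation}

\begin{theorem}[Thm.\ 3.9, Prop.\ 3.13 and Section 2 in \cite{BDRV}]
\label{thm.link}
There is a $^*$-algebra $\cB$, the \emph{link algebra}, which is spanned by the
entries of unitary matrices $X^x$ of size $\dim U_1^x\times\dim U_2^x$ such that
$X^\veps=1$ and
\begin{equation}\label{eq.X}
(X^x\odot X^y)S_2=S_1X^z\qquad\text{for all } S_2\in\Mor(x\ot y,z)\;.
\end{equation}
It carries commuting actions $\delta_1:\cB\to\cC(\cG_1)\otalg\cB$ and
$\delta_2:\cB\to\cB\otalg\cC(\cG_2)$, and a faithful state $\om$, given by
\[
\delta_1(X^x)=U_1^xX^x\;,\qquad \delta_2(X^x)=X^xU_2^x\;,\qquad
\om(X^x)=0\quad(x\neq\veps)\;.
\]
The state $\om$ is a KMS state on the \cst-algebra $B_r$ generated by $\cB$ in
the GNS-representation, and hence is faithful on $B_r''$.
\end{theorem}

We write $B$ for $\cB$, $B_r$ or $B_r''$, according to the level. To pass from
one level to another, we only need the following standard remark.

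\begin{remark}\label{rem.ext}
Let $\cA$ be $\cB$ or $\cC(\cG_i)$, with its state. Let $\theta$ be a
$^*$-homomorphism from $\cA$ to a von Neumann algebra with a faithful normal
state $\nu$, and suppose that $\nu\theta$ is the state of $\cA$. The GNS-vector
$\xi$ of $\nu$ is separating. So restriction to the closure of $\theta(\cA)\xi$
identifies $\theta(\cA)''$ with the von Neumann algebraic completion of $\cA$.
Hence $\theta$ extends to an injective normal $^*$-homomorphism on this
completion. The extension maps the reduced \cst-completion of $\cA$ onto the norm
closure of $\theta(\cA)$.
\end{remark}

Evaluating on the $X^x$, we find
\begin{equation}\label{eq.ergodic}
(h\ot\id)\delta_1(b)=\om(b)1=(\id\ot h)\delta_2(b)\;.
\end{equation}
So Remark \ref{rem.ext} applies to $\delta_1$ and $\delta_2$. They are commuting
actions on $B$ on every level, and \eqref{eq.ergodic} holds for all $b\in B$.

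The inverse equivalence $\varphi^{-1}$ has a link algebra $\tB$, with state
$\widetilde{\om}$ and unitaries $Y^x$. These satisfy
$(Y^x\odot Y^y)S_1=S_2Y^z$. By \eqref{eq.X} and \eqref{eq.conj},
\begin{equation}\label{eq.conjX}
\overline{X^x}F_2=F_1X^{\ox}
\qquad\text{and likewise}\qquad
\overline{Y^x}F_1=F_2Y^{\ox}\;.
\end{equation}

\section{The correspondence between actions}

Throughout this section, $\alpha_1$ is an action of $\cG_1$ on $D_1$, on any one
of the three levels.

\subsection{Construction and spectral subspaces}

\begin{notation}
On levels (A) and (W), we denote by $D_2=D_1\boxtimes B$ the algebra of all
$a\in D_1\ot B$ satisfying
\begin{equation}\label{eq.cotensor}
(\alpha_1\ot\id)(a)=(\id\ot\delta_1)(a)\;.
\end{equation}
On level (C), $D_2=D_1\boxtimes B$ is the norm closure of $\cD_1\boxtimes\cB$
in $D_1\ot B$. These are the definitions of \cite{DV}.
\end{notation}

\begin{lemma}\label{lem.action}
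The restriction $\alpha_2$ of $\id\ot\delta_2$ to $D_2$ is an action of $\cG_2$.
\end{lemma}

\begin{proof}
Injectivity and coassociativity are inherited from $\delta_2$. On levels (A) and
(W), let $f$ be a continuous functional on $C(\cG_2)$. The map
$m=(\id\ot f)\delta_2$ satisfies $\delta_1m=(\id\ot m)\delta_1$, so $\id\ot m$
preserves \eqref{eq.cotensor}. Thus all slices of $\alpha_2(D_2)$ lie in $D_2$,
which means that $\alpha_2(D_2)\subset D_2\ot C(\cG_2)$. Level (C) follows from
level (A) by taking closures, since
$\alpha(D)(1\ot\cC(\cG))$ spans $D\otalg\cC(\cG)$ for any action of level (A).
\end{proof}

\begin{lemma}\label{lem.key}
The map $T_x:v\mapsto vX^x$ is a bijection of $K_x(D_1)$ onto $K_x(D_2)$.
\end{lemma}

\begin{proof}
As $X^x$ is unitary, a row $w$ of length $\dim U_2^x$ over $D_1\ot B$ can be
written in exactly one way as $w=vX^x$, with $v$ a row over $D_1\ot B$. Then
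\[
(\id\ot\delta_2)(w)=(\id\ot\delta_2)(v)\,X^xU_2^x\;.
\]
This equals $wU_2^x$ if and only if $v$ is fixed by $\id\ot\delta_2$. By
\eqref{eq.ergodic}, that happens if and only if $v$ has its entries in $D_1$.
For such a $v$,
\[
(\alpha_1\ot\id)(w)=\alpha_1(v)\,X^x
\qquad\text{and}\qquad
(\id\ot\delta_1)(w)=vU_1^x\,X^x\;.
\]
So the entries of $w$ satisfy \eqref{eq.cotensor} if and only if
$v\in K_x(D_1)$. In that case they lie in $\cD_1\boxtimes\cB$, and hence in
$D_2$ on every level.
\end{proof}

\begin{theorem}\label{thm.spectral}
The actions $\alpha_1$ and $\alpha_2$ are related as follows.
\begin{enumerate}
\item The map $a\mapsto a\ot1$ is a $^*$-isomorphism of $D_1^{\alpha_1}$ onto
$D_2^{\alpha_2}$. The spectral algebra of $D_2$ is $\cD_1\boxtimes\cB$.
\item Identify the fixed point algebras. Then $T_x:K_x(D_1)\to K_x(D_2)$ is a
bimodule isomorphism, which is unitary for both $\la\cdot,\cdot\ra_l$ and
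$\la\cdot,\cdot\ra_r$. Moreover, $R_xT_x=T_{\ox}R_x$.
\item For $v\in K_x(D_1)$, $w\in K_y(D_1)$ and $S_2\in\Mor(x\ot y,z)$,
\[
(T_xv\odot T_yw)S_2=T_z\bigl((v\odot w)S_1\bigr)\;.
\]
\item The action $\alpha_2$ is ergodic if and only if $\alpha_1$ is. For ergodic
actions on operator algebras or on their spectral algebras, every $x$ has the
same multiplicity and the same quantum multiplicity in $\alpha_1$ and in
$\alpha_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first statement is Lemma \ref{lem.key} for $x=\veps$. By the same lemma,
$D_2$ and $\cD_1\boxtimes\cB$ have the same spectral subspaces.

(2) The entries of $X^x$ commute with $D_1$, so $T_x$ is a bimodule map. By
unitarity of $X^x$, we have $(vX^x)(wX^x)^*=vw^*$. By \eqref{eq.rules} and
\eqref{eq.conjX},
\[
R_xT_xv=\overline{v}\,\overline{X^x}F_2=\overline{v}F_1X^{\ox}=T_{\ox}R_xv\;.
\]
So $T_x$ also preserves $\la\cdot,\cdot\ra_r$, by \eqref{eq.right}.

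(3) By \eqref{eq.rules} and \eqref{eq.X}, the left hand side is
$(v\odot w)(X^x\odot X^y)S_2=(v\odot w)S_1X^z$.

(4) The first statement follows from (1). By (2), the unitary $T_x$ carries the
operator $L_x$ of $\alpha_1$ to that of $\alpha_2$.
\end{proof}

\subsection{Reversibility of the construction}

We now apply the same construction to $(D_2,\alpha_2)$ and $\varphi^{-1}$. This
gives an action $\alpha_3$ of $\cG_1$ on
$D_3=D_2\boxtimes\tB\subset D_1\ot B\ot\tB$.

\begin{lemma}\label{lem.pi}
On every level, $\pi(U_1^x)=X^xY^x$ defines a continuous injective
$^*$-homomorphism $\pi:C(\cG_1)\to B\ot\tB$.
\end{lemma}

\begin{proof}
The formula defines a unital linear map on $\cC(\cG_1)$. Put $Z^x=X^xY^x$. By
\eqref{eq.rules}, \eqref{eq.X} and \eqref{eq.conjX},
\begin{align*}
(Z^x\odot Z^y)S_1&=(X^x\odot X^y)S_2Y^z=S_1Z^z
   =\pi(U_1^x\odot U_1^y)S_1\;,\\
\overline{Z^x}F_1&=\overline{X^x}F_2Y^{\ox}=F_1Z^{\ox}
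   =\pi(\overline{U_1^x})F_1\;.
\end{align*}
The ranges of the $S_1$ span $H_x\ot H_y$ and $F_1$ is invertible, so $\pi$ is a
$^*$-homomorphism. Since $(\om\ot\widetilde{\om})\pi=h$, Remark \ref{rem.ext}
gives the rest.
\end{proof}

\begin{theorem}\label{thm.inverse}
The map $\Lambda=(\id\ot\pi)\alpha_1$ is a $^*$-isomorphism of $D_1$ onto $D_3$
that intertwines $\alpha_1$ and $\alpha_3$. On each level,
$D\mapsto D\boxtimes B$ is an equivalence from the category of actions of $\cG_1$
to that of $\cG_2$, with inverse $D\mapsto D\boxtimes\tB$. In particular, it is a
bijection between conjugacy classes of actions.
\end{theorem}

\begin{proof}
The map $\Lambda:D_1\to D_1\ot B\ot\tB$ is a composition of continuous injective
$^*$-homomorphisms. For $v\in K_x(D_1)$,
\[
\Lambda(v)=(\id\ot\pi)(vU_1^x)=(vX^x)Y^x\;.
\]
By Lemma \ref{lem.key}, used first for $\varphi$ and then for $\varphi^{-1}$,
these rows make up exactly $K_x(D_3)$. Hence $\Lambda$ maps the spectral algebra
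of $D_1$ equivariantly onto that of $D_3$. The spectral algebras are dense and
$\Lambda$ has closed range. So $\Lambda(D_1)=D_3$, and $\Lambda$ is equivariant.

The morphisms of actions are the continuous equivariant $^*$-homomorphisms. Such
a morphism $f$ induces the morphism $f\ot\id$ between cotensor products, and
$\Lambda f=(f\ot\id\ot\id)\Lambda$. So $\Lambda$ is natural. Exchanging $\varphi$
and $\varphi^{-1}$ shows that the composition in the other order is also
naturally isomorphic to the identity.
\end{proof}

\begin{remark}\label{rem.cstar}
In \cite{DV}, \cst-algebraic actions need not be reduced, and two of them are
identified when they have the same spectral algebra. Every such action has a
reduced form with the same spectral algebra \cite[Section 4]{DC}. By Theorem
\ref{thm.spectral}(1) on level (C), the functors of level (A) therefore preserve
the class of spectral algebras of \cst-algebraic actions. Restricting Theorems
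\ref{thm.spectral} and \ref{thm.inverse} to this class gives the correspondence
exactly as it is stated in \cite{DV}.
\end{remark}

\end{document}
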